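# The convexity theorem for the Dirac operator in Sobolev classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The actions of the defocusing cubic Schrödinger equation on the line form a momentum map. We prove that on $H^s$, for every $s>-1/2$, it is a continuous open map onto the cone of nonnegative functions in $L^1((1+\lambda^2)^s d\lambda)$, and that its fibres are connected. We also find the weak closure of each fibre. For $s\le -1/2$ the map is unbounded on every ball. Finally, we complete the proof of the convexity theorem for the Schwartz class by showing that every nonnegative smooth function of one variable is a sum of two smooth squares.

## 1. Introduction

The defocusing nonlinear Schrödinger equation
$$i\psi_t=-\psi''+2|\psi|^2\psi$$
is integrated on the line through the scattering theory of the Dirac operator. Its actions are the values of $I(\lambda)=\log|a(\lambda)|$, where $1/a$ is the transmission coefficient. Vaninsky [V] viewed $\psi\mapsto I$ as a momentum map and described the image of the Schwartz class $S$ as the cone of nonnegative functions in $S$. He conjectured that the image of $H^s$, $s\ge0$, is the cone $\mathcal C_s$ of nonnegative functions in $L^1((1+\lambda^2)^sd\lambda)$.

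The finite-dimensional theorem [At, GS] says more than convexity: the fibres are connected, and the map is open onto its image. On the circle such facts can be read off from global Birkhoff coordinates [GK]. On the line the scattering map is not injective on $L^2$ [VY, TT, BD], so actions and angles are no longer coordinates.

We prove the whole theorem nevertheless (section 8). **For every $s>-1/2$, the map $I:H^s\to\mathcal C_s$ is continuous, onto and open, and its fibres are connected.** The action also detects the regularity of the potential, and the weak closure of the fibre $\{I=J\}$ is $\{I\le J\}$. The range of $s$ is sharp.

The closest earlier results are these. The half-line $L^2$ theory is in [SW, D, BG]. Chen [C] proved that the scattering map on $L^2(\mathbb R)$ is proper and onto, which contains the conjecture for $s=0$. Koch and Tataru [KT] showed, for $s>-1/2$, that $\log|a|$ has a boundary *measure* whose weighted mass controls the $H^s$ norm; see also [KVZ, HKV]. The image for $s>0$ could be obtained by combining these two works. To our knowledge the description of the image for $s<0$ is new. So are openness, connectedness and the weak closure, for every $s$ including $s=0$.

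The argument for the class $S$ in [V] leaves a gap: it needs a smooth complex square root of the action. Whether such roots exist is a question about sums of squares, listed as open in [KS]. We settle it in section 9. We also apply the theorem to the conserved integrals $H_1=\frac12\int|\psi|^2,\ H_2,\ H_3,\dots$

**Problem.** *Are the joint level sets of $H_1,\dots,H_N$ connected? Which infinite sequences $H_1,H_2,\dots$ come from a potential?*

Section 2 collects classical material. Sections 3 and 4 compare the action with the Fourier transform, and section 5 extends the scattering data to $H^s$. Sections 6 and 7 treat the inverse problem. The two theorems are proved in sections 8 and 9, and the Problem is solved in section 10.

## 2. The scattering data and the Weyl pair

Put $\langle t\rangle=(1+t^2)^{1/2}$, $\hat\psi(\xi)=\int e^{-ix\xi}\psi\,dx$, and
$$\|\psi\|_s^2=\frac1{2\pi}\int\langle\xi\rangle^{2s}|\hat\psi|^2d\xi,\qquad [J]_s=\int\langle t\rangle^{2s}|J|\,dt,\qquad d\nu=\frac{dt}{\pi(1+t^2)} .$$
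The cone $\mathcal C_s=\{J\ge0:[J]_s<\infty\}$ carries the metric $[\,\cdot\,]_s$, and $L^2_s=L^2(\langle t\rangle^{2s}dt)$. We write $\mathcal H^2\subset L^2(\nu)$ for the Hardy space of the disc, transplanted to the upper half-plane $\mathbb C_+$.

For $J\in\mathcal C_{-1/2}$ let
$$\mathsf CJ(z)=\frac1{\pi i}\int\frac{J(t)\,dt}{t-z}.$$
Its real part is the Poisson integral of $J$, and it tends to $0$ along rays in $\mathbb C_+$. Convergence of $J$ in $\mathcal C_{-1/2}$ implies convergence of $\mathsf CJ$ in $\mathbb C_+$ and, by Kolmogorov's theorem, in measure $\nu$ on the line. See [Ga] for the function theory.

For $\psi\in S$ the following facts are classical [FT]. The Dirac equation
$$f'=\begin{pmatrix}-iz&\bar\psi\\ \psi&iz\end{pmatrix}f$$
has a fundamental matrix $M(x,z)$ with $M(0,z)=\mathbf 1$. For $\Im z\ge0$ it has Jost solutions $f_-\sim(e^{-izx},0)^T$ at $-\infty$ and $f_+\sim(0,e^{izx})^T$ at $+\infty$. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, write
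$$(f_-,f_+)=F_x(z)\,e^{-izx\sigma_3},\qquad F_x(z)=\begin{pmatrix}a_-&a_+m_+\\ a_-m_-&a_+\end{pmatrix}(x,z).$$
The argument $x$ is omitted when $x=0$; changing it amounts to translating $\psi$. The reflection $\psi\mapsto-\bar\psi(-x)$ exchanges the signs $\pm$.

The Weyl functions satisfy $|m_\pm|<1$. For $u=m_-(x,z)$ we have
$$u'=2izu+\psi-\bar\psi u^2,\qquad \log a_-(x,z)=\int_{-\infty}^x\bar\psi u,\qquad \log a(z)=\int_{\mathbb R}\bar\psi u. \tag{1}$$
Moreover,
$$\log a_\pm=\mathsf CI_\pm,\qquad I_\pm=-\tfrac12\log(1-|m_\pm|^2), \tag{2}$$
$$a=a_-a_+(1-m_-m_+),\qquad b=a_-\bar a_+(m_--\bar m_+). \tag{3}$$
Here $I_\pm$, $b$ and the reflection coefficient $r=b/a$ are defined on the real line. There $|a|^2=1+|b|^2$.

Let $d$ be the hyperbolic distance in the unit disc, normalized by $d(0,w)=\operatorname{artanh}|w|$. Then
$$I=\log|a|=-\tfrac12\log(1-|r|^2)=\log\cosh d(m_-,\bar m_+),\qquad I_\pm=\log\cosh d(m_\pm,0). \tag{4}$$

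Actions and angles are combined in the map $\Phi(\psi)=\sqrt I\,b/|b|$, with $\Phi=0$ where $b=0$. Thus $I=|\Phi|^2$. We use two classical theorems [FT]:

- The map $\psi\mapsto r$ is a bijection of $S$ onto $\{r\in S:\|r\|_\infty<1\}$. Equivalently, $\Phi$ is a bijection of $S$.
- The moment $\frac1\pi\int t^kI\,dt=H_{k+1}$ is the integral of a polynomial in $\psi,\bar\psi$ and their derivatives, without constant or linear terms.

Call any two analytic maps $m_\pm$ of $\mathbb C_+$ into the disc a *Weyl pair* if $I_\pm\in\mathcal C_{-1/2}$. Then (2) and (3) define $a_\pm,a,b$, and (4) holds. The function $a$ is outer, because $\Re(1-m_-m_+)>0$.

The maximum principle gives $|a_\pm|^{-2}+|m_\pm|^2\le1$ in $\mathbb C_+$. Hence $F_0\to\mathbf 1$ along rays, and $\log a=\mathsf CI$ whenever $I\in\mathcal C_{-1/2}$. In that case each of $\Phi$, $b$, $r$ determines the other two and $a$. The same inequality gives
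$$|a_\pm/a|^2\le\frac{1-|m_\mp|^2}{|1-m_-m_+|^2}\le\Re\,\frac{1+m_-m_+}{1-m_-m_+}. \tag{5}$$
So $a_\pm/a\in\mathcal H^2$, with squared norm at most the value of the right side at $i$. On the line, (2) and (3) give
$$a\,\bar a_++b\,a_+m_+=a_-,\qquad a\,\overline{a_+m_+}+b\,a_+=a_-m_-. \tag{6}$$

## 3. The Riccati equation

Fix $s>-1/2$ and $\sigma\in(-1/2,0)$ with $\sigma\le s$, and put $\gamma=\sigma+1/2$. Constants may depend on $s$ and $\sigma$.

The dilation $\psi^\kappa(x)=\kappa^{-1}\psi(x/\kappa)$ replaces $z$ by $\kappa z$ in all scattering data. For $\kappa\ge1$, since $\langle t/\kappa\rangle\ge\langle t\rangle/\kappa$,
$$\|\psi^\kappa\|_\sigma\le\kappa^{-\gamma}\|\psi\|_\sigma,\qquad [I(\psi^\kappa)]_\sigma\le\kappa^{-2\gamma}[I(\psi)]_\sigma. \tag{7}$$
Call $\psi$ *small* if $\|\psi\|_\sigma\le\varepsilon_0$, where $\varepsilon_0(\sigma)$ is a sufficiently small constant. One dilation makes any bounded family small, and we use this freely.

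The space $H^{\sigma+1}$ is an algebra of continuous functions vanishing at infinity. It acts by multiplication on $H^\sigma$ and embeds in $H^{-\sigma}$. Indicators of half-lines are bounded multipliers on $H^{-\sigma}$, since $0<-\sigma<1/2$.

**Lemma 1.** *For small $\psi\in H^\sigma$ and $y\ge1$, the equation*
$$u=(\partial+2y)^{-1}(\psi-\bar\psi u^2)$$
*has a unique solution with $\|u\|_{\sigma+1}\le2\varepsilon_0$. Solutions for two small potentials satisfy $\|u-\tilde u\|_{\sigma+1}\le2\|\psi-\tilde\psi\|_\sigma$. If $\psi_n\rightharpoonup\psi$ weakly, then $u_n\to u$ weakly and locally uniformly. For $\psi\in S$, $u=m_-(\cdot,iy)$.*

*Proof.* The operator $(\partial+2y)^{-1}:H^\sigma\to H^{\sigma+1}$ has norm at most $1$, so the contraction principle gives the first two claims.

Suppose $u_n\rightharpoonup v$ along a subsequence. By Rellich's theorem, $u_n^2\to v^2$ locally in $H^{-\sigma}$. So $v$ solves the limiting equation, and $v=u$.

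For $\psi\in S$, the difference $w=u-m_-$ is bounded and solves $w'=-(2y+\bar\psi(u+m_-))w$. Hence $w=0$. ∎

Apply this to $\psi^y$ at $z=i$. For small $\psi\in S$ and $y\ge1$, (1) and (7) give
$$|m_\pm(iy)|\le C\varepsilon_0y^{-\gamma},\qquad|\log a_\pm(iy)|\le Cy^{-2\gamma}. \tag{8}$$
In particular, by (5), the functions $a_\pm/a$ are bounded in $\mathcal H^2$ uniformly over small $\psi$.

Our estimates rest on the following identity.¹ For $\psi\in S$ and $z,\zeta\in\mathbb C_+$,
$$\frac1{2\pi}\int\frac{I(t)\,dt}{(t-z)(t-\bar\zeta)}=\sum_{k\ge1}\int u(x,z)^k\,\overline{u(x,\zeta)}^{\,k}dx. \tag{9}$$
To prove it, put $u=u(\cdot,z)$ and $v=u(\cdot,\zeta)$. Both decay rapidly at $\pm\infty$, and by (1),
$$-\big(\log(1-u\bar v)\big)'=\bar\psi u+\psi\bar v+2i(z-\bar\zeta)\frac{u\bar v}{1-u\bar v}.$$
Integrate over the line. The left side gives $0$. The first two terms on the right give
$$\log a(z)+\overline{\log a(\zeta)}=\frac{z-\bar\zeta}{\pi i}\int\frac{I(t)\,dt}{(t-z)(t-\bar\zeta)},$$
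and (9) follows.

¹ The case $z=\zeta$ is a form of the sum rule for Krein systems; compare [D, BD].

## 4. The tails of the action

The quadratic part of $I$ is $I_0(t)=\frac12|\hat\psi(2t)|^2$, and $[I_0]_s\asymp\|\psi\|_s^2$. For an integer $n\ge0$ put
$$R(t)=\frac{t^n}{\prod_{j=1}^{n+1}(t-ij)}=\sum_{j=1}^{n+1}\frac{c_j}{t-ij},\qquad Q(\psi)^2=\frac1{2\pi}\int|R|^2I,\qquad Q_0(\psi)^2=\frac1{2\pi}\int|R|^2I_0 .$$
By (9) and Plancherel's theorem, $Q$ and $Q_0$ are the norms in $\ell^2(L^2)$ of
$$V(\psi)=\Big(\sum_jc_j\,u(\cdot,ij)^k\Big)_{k\ge1},\qquad V_0(\psi)=\Big(\sum_jc_j(\partial+2j)^{-1}\psi,\,0,\,0,\dots\Big).$$

By Lemma 1, $V-V_0$ is Lipschitz with constant $C\varepsilon$ on the ball $\|\psi\|_\sigma\le\varepsilon\le\varepsilon_0$. Indeed, its first component is $-\sum c_j(\partial+2j)^{-1}(\bar\psi u^2)$, and for $k\ge2$ the $k$-th component has Lipschitz constant at most $C_nk(C\varepsilon)^{k-1}$. So for Schwartz $\psi,\phi$ in this ball,
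$$|Q(\psi)-Q_0(\psi)|\le Q(\phi)+Q_0(\phi)+C\varepsilon\|\psi-\phi\|_\sigma. \tag{10}$$
The choice $n=0$, $\phi=0$ gives
$$\Big|\Big(\int I\,d\nu\Big)^{1/2}-\Big(\int I_0\,d\nu\Big)^{1/2}\Big|\le C\|\psi\|_\sigma^2. \tag{11}$$

Now fix $0<\eta<1$ with $\eta(s-\sigma)\le\gamma/2$. Then fix $n$ with $\eta(n+\frac12)\ge s+\frac12+\frac\gamma2$; in particular $n>s$. For $K\ge1$ put
$$w_K(t)=\int_K^\infty\kappa^{2s-1}|R(t/\kappa)|^2d\kappa\ \asymp\ |t|^{2s}\min(1,|t|/K)^{2n-2s}.$$
The implied constants do not depend on $K$.

**Lemma 2.** *For small $\psi\in S$,*
$$\Big|\Big(\int w_KI\Big)^{1/2}-\Big(\int w_KI_0\Big)^{1/2}\Big|\le CK^{-\gamma/2}\|\psi\|_s .$$

*Proof.* Let $\kappa\ge1$ and $N=\kappa^{1-\eta}$. Let $P_N$ be the Fourier multiplier $p(\xi/N)$, where $0\le p\le1$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Apply (10) to $\psi^\kappa$ and $\phi=(P_N\psi)^\kappa$, with $\varepsilon=\varepsilon_0\kappa^{-\gamma}$. By (7), the last term is at most
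$$C\kappa^{-2\gamma}N^{\sigma-s}\|\psi\|_s\le C\kappa^{-s-1/2-\gamma/2}\|\psi\|_s .$$

Next, $\phi=\chi^{\kappa/N}$ with $\chi=(P_N\psi)^N$. The function $\hat\chi$ is supported in $[-2,2]$, and $\|\chi\|_\sigma\le\|\psi\|_\sigma$. So each derivative of $\chi$ is bounded in $L^2\cap L^\infty$ by $C\|\psi\|_\sigma$. The formula for $H_{2n+1}$ then gives $\int t^{2n}I(\chi)\le C\|\psi\|_\sigma^2$, and the same bound holds for $I_0(\chi)$. Since $|R(t)|\le|t|^n$,
$$Q(\phi)+Q_0(\phi)\le C(N/\kappa)^{n+1/2}\|\psi\|_\sigma\le C\kappa^{-s-1/2-\gamma/2}\|\psi\|_s .$$

Thus $|Q(\psi^\kappa)-Q_0(\psi^\kappa)|\le C\kappa^{-s-1/2-\gamma/2}\|\psi\|_s$. The lemma follows from the triangle inequality in $L^2([K,\infty),\kappa^{2s}d\kappa)$. ∎

Call a bounded family in $\mathcal C_s$ *tight* if $\int_{|t|>K}\langle t\rangle^{2s}J\to0$ uniformly as $K\to\infty$. This is equivalent to $\int w_KJ\to0$ uniformly.

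**Lemma 3.**² *A set $X\subset S$ is bounded in $H^s$ if and only if $I(X)$ is bounded in $\mathcal C_s$. For such a set, $I(X)$ is tight if and only if $I_0(X)$ is.*

*Proof.* We have $w_K\le C\langle t\rangle^{2s}$ and $\langle t\rangle^{2s}\le Cw_K+C_K\langle t\rangle^{-2}$, with $C$ independent of $K$.

Let $\psi$ be small. Lemma 2 with $K=1$ and (11) give $[I]_s\le C\|\psi\|_s^2$. For general $K$ they give
$$\|\psi\|_s\le C_K[I]_s^{1/2}+CK^{-\gamma/2}\|\psi\|_s+C_K\|\psi\|_\sigma^2 ,$$
and the middle term is absorbed when $K$ is large. In particular, taking $s=\sigma$ and decreasing $\varepsilon_0$, we get $\|\psi\|_\sigma\le C_1[I]_\sigma^{1/2}$ for small $\psi$.

Now let $\psi\in S$ be arbitrary with $[I]_\sigma\le(\varepsilon_0/2C_1)^2$. By (7), the continuous function $\kappa\mapsto\|\psi^\kappa\|_\sigma$ on $[1,\infty)$ never equals $\varepsilon_0$, and it tends to $0$. So $\psi$ is small. Hence either boundedness assumption lets us make $X$ small by one dilation, and the first claim follows. The second is then immediate from Lemma 2. ∎

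² Bounds of this kind are due to [KT]; see also [KVZ, HKV]. The proof through (9) is different and treats all $s$ at once.

## 5. Rough potentials

**Lemma 4.** *The map $\Phi$ extends to a continuous map $H^s\to L^2_s$. Every $\psi\in H^s$ has a Weyl pair, which gives $\Phi(\psi)$ through (2)–(4) and determines $\psi$. If $\psi_n\rightharpoonup\psi$, the Weyl pairs converge locally uniformly in $\mathbb C_+$.*

*Proof.* Let small $\psi_n\in S$ converge to $\psi$ in $H^s$.

*Step 1.* By Lemma 1 and the multiplier property of half-lines, $\int_{-\infty}^x\bar\psi_nu_n(\cdot,i)$ converges uniformly in $x$. So $F_x(i)$ converges, and $M(x,i)$ converges locally uniformly.

The matrix $Y=M(x,i)^{-1}M(x,z)$ solves
$$Y'=-i(z-i)\,M(x,i)^{-1}\sigma_3M(x,i)\,Y.$$
Therefore $M(x,z)$ converges locally uniformly in $(x,z)$. The limit is entire and of exponential type in $z$.

*Step 2.* For real $t$, the matrix $M_n(x,t)\in SU(1,1)$ induces an isometry of the disc taking $m_{-,n}(t)$ to $m_{-,n}(x,t)$. Let $q_n(t)$ be the point it takes to $0$. By (2) and (4),
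$$\int\log\cosh d(m_{-,n},q_n)\,d\nu=\log|a_{-,n}(x,i)| .$$
By Step 1, the right side tends to $0$ as $x\to-\infty$, uniformly in $n$. By Jensen's inequality so does $\int d(m_{-,n},q_n)\,d\nu$.

For fixed $x$, the functions $q_n$ converge locally uniformly in the metric $d$. Consequently
$$\int_{-T}^Td(m_{-,n},m_{-,k})\,dt\to0\qquad(n,k\to\infty)$$
for every $T$, and likewise for $m_+$. So $m_{\pm,n}$ converge in measure to the boundary values of bounded analytic functions $m_\pm$. Since $\log\cosh$ is Lipschitz, (4) shows that $I_{\pm,n}$ and $I_n$ converge in $L^1_{\rm loc}$.

*Step 3.* By (8),
$$\int_{-y}^yI_{\pm,n}\le2\pi y\log|a_{\pm,n}(iy)|\le Cy^{1-2\gamma}.$$
Hence $I_{\pm,n}$ converge in $\mathcal C_{-1/2}$, and $m_\pm$ is a Weyl pair. It follows that $a_{\pm,n}$, $b_n$ and $\Phi(\psi_n)$ converge in measure to the corresponding data of this pair.

By Lemma 3 the $I_n$ are tight, so they converge in $\mathcal C_s$. Thus $\Phi(\psi_n)$ converges in $L^2_s$. This holds for every approximating sequence, so the extension is well defined and continuous.

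For small $\psi$, the function $m_-(x,iy)$ is the solution in Lemma 1. That lemma and Vitali's theorem give the claim about weak convergence.

*Step 4.*³ Let $\psi$ and $\tilde\psi$ have the same Weyl pair; we may take both small. Then $F_0=\tilde F_0$. Since $MF_0=F_xe^{-izx\sigma_3}$, we get $M\tilde M^{-1}=F_x\tilde F_x^{-1}$.

The right side tends to $\mathbf 1$ along rays in $\mathbb C_+$. The symmetry $M(x,\bar z)=\sigma_1\overline{M(x,z)}\sigma_1$ gives the same limit for $M\tilde M^{-1}$ in the lower half-plane. By the Phragmén–Lindelöf principle in four right-angled sectors, $M\tilde M^{-1}\equiv\mathbf 1$.

So $u=\tilde u$ at $z=i$, and (1) gives $\psi-\tilde\psi=\overline{(\psi-\tilde\psi)}\,u^2$. As $u$ is small, $\psi=\tilde\psi$. ∎

By approximation, (8) and Lemma 3 now hold on $H^s$. So does (9) at $z=\zeta=i$ for small $\psi$.

³ This is Bennewitz's argument [Be] for the Borg–Marchenko theorem.

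**Lemma 5.** *Let $\psi_n\rightharpoonup\psi$ in $H^s$.*

*(i) For $z\in\mathbb C_+$, $\log|a(z)|\le\liminf\log|a_n(z)|$.*

*(ii) If $I(\psi_n)\to I(\psi)$ in $\mathcal C_s$, then $\psi_n\to\psi$ in $H^s$.*

*Proof.* (i) We have $\log|a_\pm(z)|=\sum_k\frac1{2k}\|m_\pm^k\|^2$, where the norm is in $L^2$ of harmonic measure at $z$. Each term is lower semicontinuous, since $m_{\pm,n}^k$ converge weakly. The remaining factor $1-m_-m_+$ in (3) converges.

(ii) Put $\tau=(\sigma-\frac12)/2$, take the potentials sufficiently small, and let $u=u(\cdot,i)$. By (9),
$$\sum_k\|u_n^k\|_0^2\to\sum_k\|u^k\|_0^2.$$
Each term is lower semicontinuous, so $\|u_n\|_0\to\|u\|_0$. Therefore $u_n\to u$ in $L^2$ and, by interpolation, in $H^{\tau+1}$. By (1),
$$\psi_n-\psi=(\partial+2)(u_n-u)+\bar\psi\,(u_n^2-u^2)+\overline{(\psi_n-\psi)}\,u_n^2 .$$
In $H^\tau$, the first two terms tend to $0$ and the last has norm at most $\frac12\|\psi_n-\psi\|_\tau$. So $\psi_n\to\psi$ in $H^\tau$. By Lemma 3 the family $I_0(\psi_n)$ is tight, so the convergence holds in $H^s$. ∎

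## 6. The map $\Phi$ is proper

**Lemma 6.**⁴ *If $\Phi(\psi_n)$ converges in $L^2_s$, then a subsequence of $\psi_n$ converges in $H^s$. Hence $\Phi:H^s\to L^2_s$ is proper, closed and onto.*

*Proof.* By Lemma 3 we may assume that the $\psi_n$ are small and $\psi_n\rightharpoonup\psi$. Let $a_*,b_*$ be the coefficients determined by $\lim\Phi(\psi_n)$. Then $a_n\to a_*$ in $\mathbb C_+$, and $(a_n,b_n)\to(a_*,b_*)$ in measure on the line. Below, $m_\pm,a_\pm,a,b$ are the data of $\psi$.

Along a subsequence, $a_{\pm,n}/a_n$ converge weakly in $\mathcal H^2$. Write the limits as $A_\pm/a_*$. Then $a_{\pm,n}m_{\pm,n}/a_n\rightharpoonup A_\pm m_\pm/a_*$, and
$$a_*=A_-A_+(1-m_-m_+).$$
The functions $A_\pm$ lie in the Smirnov class and satisfy $|A_\pm|\ge1$, so they are outer. By (8) they tend to $1$ at $i\infty$.

Divide (6) by $|a_n|^2$. The result is linear in the weakly convergent functions and their conjugates. Its coefficients $b_n/\bar a_n$ and $1/\bar a_n$ are bounded and converge in measure. So we may pass to the limit:
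$$a_*\bar A_++b_*A_+m_+=A_-,\qquad a_*\overline{A_+m_+}+b_*A_+=A_-m_- .$$
Multiply the first equation by $A_+$ and the second by $A_+m_+$, and subtract. This gives $|A_+|^2(1-|m_+|^2)=1$. Subtracting the squared moduli of the two equations then gives $|A_-|^2(1-|m_-|^2)=1$.

Hence $A_\pm=a_\pm$ and $a_*=a$, and comparison with (6) gives $b_*=b$. By Lemma 5(ii), $\psi_n\to\psi$. The range of $\Phi$ is therefore closed, and it contains the dense set $S$. ∎

⁴ For $s=0$ this is a result of Chen [C], whose passage to the limit we follow. Lemma 7(i) for $L^2$ potentials is also in [C].

## 7. Reflection coefficients with a gap

**Lemma 7.** *Let $\|r\|_\infty<1$.*

*(i) At most one Weyl pair has reflection coefficient $r$.*

*(ii) Let $\phi\in H^s$ have reflection coefficient $r$, and let $\||r|+|h|\|_\infty<1$. If a bounded sequence $\phi_n\in H^s$ has reflection coefficients $r_n=r+he^{int}$, then $\phi_n\rightharpoonup\phi$.*

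*Proof.* (i) Consider the real vector space
$$\mathcal N=\{(A,B)\in\mathcal H^2\times\mathcal H^2:\ \bar A+rB\in\mathcal H^2,\ \ \bar B+rA\in\mathcal H^2\}.$$
Suppose an element of $\mathcal N$ has $A(i)=B(i)=0$. Integrating $A(\bar A+rB)$ and $B(\bar B+rA)$ gives
$$\|A\|^2=\|B\|^2=-\int rAB\,d\nu,$$
so $A=B=0$. Thus $\dim_{\mathbb R}\mathcal N\le4$.

Take a Weyl pair with reflection coefficient $r$. Its function $a$ is bounded. By (5) and (6), the pair $(A_0,B_0)=(a_+,a_+m_+)$ lies in $\mathcal N$, and
$$\bar A_0+rB_0=a_-/a,\qquad\bar B_0+rA_0=a_-m_-/a. \tag{12}$$
For $p,q\in\mathbb C$, the pair $(pA_0+qB_0,\ \bar qA_0+\bar pB_0)$ also lies in $\mathcal N$, and it tends to $(p,\bar q)$ at $i\infty$. These pairs therefore exhaust $\mathcal N$. So $(A_0,B_0)$ is the only element with limit $(1,0)$. It determines $m_+$, and (12) determines $m_-$.

(ii) We may take the $\phi_n$ small, since a dilation only replaces $e^{int}$ by $e^{in\kappa t}$. The pairs $(A_n,B_n)=(a_{+,n},a_{+,n}m_{+,n})$ are bounded in $\mathcal H^2$. Let $(A,B)$ be a weak limit point.

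The functions $e^{int}A_n$ and $e^{int}B_n$ are bounded in $\mathcal H^2$ and tend to $0$ at each point of $\mathbb C_+$. So they tend to $0$ weakly. Hence, along the subsequence,
$$\bar A_n+r_nB_n\rightharpoonup\bar A+rB,\qquad \bar B_n+r_nA_n\rightharpoonup\bar B+rA.$$
Thus $(A,B)\in\mathcal N$, and by (8) it tends to $(1,0)$ at $i\infty$. So it is the pair $(A_0,B_0)$ of $\phi$.

By (12), the Weyl pairs of $\phi_n$ converge to that of $\phi$. By Lemma 4, $\phi$ is the only weak limit point of $\phi_n$. ∎

## 8. The convexity theorem

**The Convexity Theorem.** *For $s>-1/2$, the momentum map extends from $S$ to a continuous map $I:H^s\to\mathcal C_s$ with the following properties.*

*i. It is onto. If $\psi\in H^\sigma$ for some $\sigma>-1/2$ and $I(\psi)\in\mathcal C_s$, then $\psi\in H^s$.*

*ii. Every fibre $I^{-1}(J)$ is connected.*

*iii. The weak closure of $I^{-1}(J)$ is $X_J=\{\psi\in H^s:I(\psi)\le J\text{ a.e.}\}$.*

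*iv. It is an open map.*

*For $s\le-1/2$, the function $[I(\psi)]_s$ is unbounded on the Schwartz functions in every ball of $H^s$. So no extension is continuous at any point.*

Continuity is contained in Lemma 4. Surjectivity follows from Lemma 6, by solving $\Phi(\psi)=\sqrt J$. The rest takes five steps.

*Step 1. Approximation from below.* Let $\psi\in H^\sigma$ have $I(\psi)\in\mathcal C_s$ and Weyl pair $m_\pm$; we may assume $\sigma<0$ and $\sigma\le s$. For $0<\theta<1$, consider the Weyl pair $\theta m_\pm$. Its action $I_\theta$ is bounded, and $I_\theta\to I(\psi)$ a.e. as $\theta\to1$. By (4) and the Schwarz–Pick lemma,
$$I_\theta\le I(\psi).$$

Lemma 6 gives $\phi_\theta\in H^s$ with the same reflection coefficient $r_\theta$. By Lemma 7(i), its Weyl pair is $\theta m_\pm$. By Lemma 3, the $\phi_\theta$ are bounded in $H^s$. By Lemma 4, their only weak limit point as $\theta\to1$ is $\psi$.

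Hence $\psi\in H^s$, which proves *i*. Lemma 5(ii) shows in addition that $\phi_\theta\to\psi$ in $H^s$.

*Step 2. Connectedness.* By Lemmas 4 and 7(i), each element of $L^2_s\cap L^\infty$ has exactly one preimage under $\Phi$. By Lemma 6, $\Phi^{-1}$ is continuous on this set.

Let $\mathcal B$ be an open ball of $L^2_s$. Then $\Phi^{-1}(\mathcal B\cap L^\infty)$ is connected. It contains all Schwartz functions of the open set $\Phi^{-1}(\mathcal B)$, so it is dense there. Hence $\Phi^{-1}(\mathcal B)$ is connected.

Suppose that a compact fibre $\Phi^{-1}(\beta)$ splits into two nonempty closed parts. Surround them by disjoint open sets. Since $\Phi$ is closed, these sets cover $\Phi^{-1}(\mathcal B)$ for a small ball $\mathcal B$ about $\beta$, which is a contradiction.

So $\Phi$ is a closed surjection with connected fibres, and preimages of connected sets under such a map are connected. The set $\{\beta:|\beta|^2=J\}$ is connected by the paths $\sqrt J\,e^{i\tau\arg\beta}$, $0\le\tau\le1$. This proves *ii*.

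*Step 3. The weak closure.*⁵ The set $X_J$ is bounded by Lemma 3. It is weakly closed by Lemma 5(i), because $\log|a|$ is the Poisson integral of $I$. So it is compact and metrizable in the weak topology.

The function $E(\psi)=\int I\,d\nu=\log|a(i)|$ is lower semicontinuous on $X_J$. By Baire's theorem, its points of continuity are dense. It suffices to show that $I(\psi)=J$ at every such point $\psi$.

Put $\rho=(1-e^{-2J})^{1/2}$. Take $\phi_\theta$ and $r_\theta$ from Step 1, and let $h=\frac12(\rho-|r_\theta|)$. Then
$$|r_\theta|+h\le\min\big(\rho,\ \tfrac12(1+\|r_\theta\|_\infty)\big).$$
By Lemma 6 there are $\phi_{\theta,n}\in X_J$ with reflection coefficients $r_\theta+he^{int}$. By Lemma 7(ii), $\phi_{\theta,n}\rightharpoonup\phi_\theta$.

The function $G(w)=-\frac12\log(1-|w|^2)$ stays convex after subtracting $\frac12|w|^2$. Hence
$$G(w+\delta)\ge G(w)+\nabla G(w)\cdot\delta+\tfrac12|\delta|^2.$$
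Take $w=r_\theta$ and $\delta=he^{int}$, and integrate. The linear term vanishes in the limit by the Riemann–Lebesgue lemma. Since $|r_\theta|\le|r|$, where $r$ belongs to $\psi$,
$$\liminf_nE(\phi_{\theta,n})\ge E(\phi_\theta)+\tfrac18\int(\rho-|r|)^2d\nu .$$
Let $\theta\to1$ and take a diagonal sequence. Continuity of $E$ at $\psi$ forces $|r|=\rho$. This proves *iii*.

*Step 4. Openness.* Let $J_n\to J=I(\psi)$ in $\mathcal C_s$. We must find $\psi_n\to\psi$ with $I(\psi_n)=J_n$.

Fix $\theta$. Let $\beta_n$ have the phase of $\Phi(\phi_\theta)$ and the modulus $\min(I_\theta,J_n)^{1/2}$. Since $I_\theta\le J$,
$$|\beta_n-\Phi(\phi_\theta)|^2\le|J_n-J|.$$
The $\beta_n$ and their limit are bounded functions, so $\Phi^{-1}(\beta_n)\to\phi_\theta$ as in Step 2. Also $\Phi^{-1}(\beta_n)\in X_{J_n}$.

All the sets $X_{J_n}$ lie in one ball, on which we metrize the weak topology. Letting $\theta\to1$, we find $\operatorname{dist}(\psi,X_{J_n})\to0$. By *iii* there are $\psi_n\in I^{-1}(J_n)$ with $\psi_n\rightharpoonup\psi$. By Lemma 5(ii) they converge in $H^s$. This proves *iv*.

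*Step 5. Sharpness.*⁶ Let $s\le-1/2$. By density and translation, it suffices to treat balls centred at $\phi\in C_c^\infty(-\infty,0)$. Take a real $g\in C_c^\infty(0,1)$ with $\int g=1$, and put
$$\chi=\varepsilon\sum_{k=0}^3i^kg(x-k),\qquad\chi_N=N\chi(Nx).$$
We have $\hat\chi(0)=0$ and $\hat\chi_N(\xi)=\hat\chi(\xi/N)$. So $\|\chi_N\|_{-1/2}\le C\varepsilon$ for all $N$. For $s<-1/2$, $\|\chi_N\|_s\to0$ as $N\to\infty$.

The matrix $T=\left(\begin{smallmatrix}a&\bar b\\ b&\bar a\end{smallmatrix}\right)$ of $\chi$ at $t=0$ is $e^{-\varepsilon\sigma_2}e^{-\varepsilon\sigma_1}e^{\varepsilon\sigma_2}e^{\varepsilon\sigma_1}$. Multiplying out gives
$$|b(0)|=2\sqrt2\,\cosh\varepsilon\,\sinh^3\varepsilon .$$

Put $D=\operatorname{arcosh}|a|=\log\|T\|=\log\|T^{-1}\|$. Since $T(\phi+\chi_N)=T(\chi_N)T(\phi)$, we have $D_{\phi+\chi_N}(t)\ge D_\chi(t/N)-D_\phi(t)$. By Fatou's lemma,
$$\liminf_N\,[I(\phi+\chi_N)]_s\ge\int\langle t\rangle^{2s}\log\cosh\big(D_\chi(0)-D_\phi(t)\big)_+\,dt .$$
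Here $D_\phi\to0$ at infinity. For $s=-1/2$ the integral is infinite for every $\varepsilon>0$. For $s<-1/2$ it tends to infinity with $\varepsilon$. ∎

⁵ The use of Baire's theorem together with fast oscillations is borrowed from convex integration [DS].

⁶ A similar rescaling produces norm inflation in [HKV].

## 9. The Schwartz class

Since $\Phi$ is a bijection of $S$, we have $I(S)=\{|\beta|^2:\beta\in S\}$. The proof in [V] starts from a real $b\in S$. But a nonnegative smooth function need not have a smooth real square root [Gl]. The theorem of [V] is in fact equivalent to the following one.

**The Two Squares Theorem.** *Every nonnegative $f\in S$ equals $|g|^2$ for some complex $g\in S$.*

It follows that every nonnegative $f\in C^\infty(\mathbb R)$ is a sum of two smooth squares: apply the theorem to $w^2f$, with a smooth $w>0$ that decays fast enough. Counterexamples have been attributed to P. Cohen, but none has been published; see [KS].

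We rely on Bony's theorem [Bo]: *a nonnegative $C^{2m}$ function on an open interval is a sum of two squares of $C^m$ functions.* The task is to glue these decompositions as $m\to\infty$.

The substitution $t=\tan x$ reduces the theorem to $f\in C_c^\infty(\mathbb R)$. Call $g$ a *root* if $|g|^2=f$. Let $Z$ be the set of zeros of $f$ of infinite order, and let $\Omega=\mathbb R\setminus Z$, a bounded open set.

A $C^m$ root is *$m$-flat* at every zero of $f$ of order greater than $2m$: its derivatives of order at most $m$ vanish there. Conversely, suppose a root is $C^m$ on $\Omega$ and these derivatives tend to $0$ with $\operatorname{dist}(x,Z)$. Then it is $C^m$ on $\mathbb R$, by the mean value theorem.

*Step 1. Switching roots.* Let $g,h$ be $C^m$ roots near $p$, both $m$-flat at $p$, with $m\ge1$. Suppose that $f$ does not vanish identically on any interval $(p,p+\delta)$. We claim that one can pass from $g$ to $h$ on an interval to the right of $p$, arbitrarily close to $p$, through a root of arbitrarily small $C^{m-1}$ norm.

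Choose $x>p$ near $p$ with $f(x)=\max_{[p,x]}f=\ell^{2m}>0$. Continue $g$ by zero to the left of $p$, and put $G(y)=\ell^{-m}g(x+\ell y)$ for $y\le0$. If $x$ is close enough to $p$, then
$$|G|\le1=|G(0)|,\qquad |G^{(m)}|\le1.$$
By Taylor's formula, $G$ is bounded in $C^m$ by a constant depending only on $m$. So $|G|\ge\frac12$ on an interval $[-c_m,0]$.

The same holds for the rescaled $h$. On $[-c_m,0]$ it therefore equals $Ge^{i\varphi}$, with $\varphi$ real and bounded in $C^m$. Take $Ge^{i\zeta\varphi}$, where the smooth cutoff $\zeta$ equals $1$ near $-c_m$ and $0$ near $0$.

Scaling back gives a root that joins $h$ to $g$, with $j$-th derivative $O(\ell^{m-j})$. It is smooth if $g$ and $h$ are smooth on this interval. Since $\ell\to0$ as $x\to p$, the claim follows. The left side of $p$ is treated in the same way.

*Step 2. For each $m\ge1$ there is a root $g_m\in C^m(\mathbb R)\cap C^\infty(\Omega)$.* Start from Bony's root $g\in C^{2m+2}$. In $\Omega$ the zeros of $f$ are isolated and of even order, so $f=\rho^2$ with a real $\rho\in C^\infty(\Omega)$.

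At a zero of $\rho$ of order at most $m+1$, the quotient $g/\rho$ is $C^{m+1}$. At a zero of higher order, both $g$ and $\rho$ are $(m+1)$-flat. There we use Step 1 on both sides to replace $g$ by $\rho$ near the zero.

The new root has the form $\rho e^{i\vartheta}$ with a real $\vartheta\in C^{m+1}(\Omega)$. Smooth $\vartheta$ by means of a locally finite partition of unity on $\Omega$. All these changes can be made so small that their derivatives of order at most $m$ are bounded by $\operatorname{dist}(x,Z)$. This gives $g_m$.

*Step 3. The diagonal root.* Choose $\delta_m\downarrow0$ such that $|g_m^{(j)}(x)|\le1/m$ whenever $j\le m$ and $\operatorname{dist}(x,Z)\le\delta_m$.

In each component $\Delta$ of $\Omega$, start at the midpoint with $g_m$, where $m$ is the largest index with $|\Delta|\le\delta_m$. Take $m=1$ if there is none. Moving towards either endpoint, switch to $g_{m+1}$, then to $g_{m+2}$, and so on, on successive disjoint intervals. Make the switch from $g_k$ to $g_{k+1}$ within $\delta_{k+1}$ of the endpoint, with $C^{k-1}$ norm at most $1/k$.

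The resulting root $g$ is smooth on $\Omega$. For each $k$, only finitely many components are longer than $\delta_{k+1}$. So indices at most $k$ are used only on a compact subset of $\Omega$. Outside that subset, the derivatives of $g$ of order at most $k$ are bounded by $1/k$. Thus every derivative tends to $0$ at $Z$, and $g\in C^\infty(\mathbb R)$. ∎

## 10. Solution of the Problem

Let $s\ge(N-1)/2$. The formulas $H_{k+1}=\frac1\pi\int t^kI\,dt$ extend $H_1,\dots,H_N$ continuously to $H^s$.

A joint level set of these integrals is the preimage under $I$ of a convex subset of $\mathcal C_s$. An open surjection with connected fibres has connected preimages of connected sets. So by *i*, *ii* and *iv*, *every joint level set of $H_1,\dots,H_N$ in $H^s$ is connected.*

Now consider the whole hierarchy. *A sequence $H_1,H_2,\dots$ comes from a potential in $\bigcap_sH^s$ if and only if it is the moment sequence of a nonnegative absolutely continuous measure.*

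Necessity is the trace formula. For sufficiency, write the measure as $J\,dt/\pi$, so that $J$ lies in every $\mathcal C_s$. Choose $\psi\in L^2$ with $I(\psi)=J$. By part *i* of the theorem, $\psi$ lies in every $H^s$, and its integrals are the given numbers.
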